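# Exact breather dynamics in open Bose-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of $N$ interacting bosons in a finite lattice with boundary loss, for large $N$ at fixed couplings and without truncating the master equation. One site is assumed to lie farther from the losses than all others, at distance $D$. We prove that every initial state approaches, in trace norm, a mixture of pure condensates on this site. The atom number $n$ then performs a classical death process with explicit rates proportional to $n^{1-2D}$. This yields the decay law and counting statistics of the discrete breather for any $D$, and the longest possible lifetime of the gas, with a Gaussian cutoff. For two classes of initial states we also find how many atoms the breather captures.

## I. Introduction

Coupling a quantum gas to its environment usually destroys coherence, but a suitably designed coupling can also prepare states [1]. In optical lattices, an electron beam can confine particle loss to chosen sites [2]. Mean-field studies found that loss at the ends of a chain leaves behind long-lived localized excitations, known as discrete breathers [3,4]. Witthaut *et al.* [5] went beyond mean-field theory by extending the Bogoliubov backreaction closure to the master equation. Their simulations of a triple well showed that boundary loss re-purifies a depleted condensate. A perturbative estimate gave the decay law

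$$n_{\rm tot}(t)\approx\sqrt{n_{\rm db}^2-4\gamma J^2t/U^2},\tag{1}$$

with the breather size $n_{\rm db}$ as an input.

Later studies of the quantum problem used quantum-jump simulations, closures and semiclassical methods [6,7]. The closest rigorous results known to us are classical. Eckmann and Wayne [8] obtained the decay rate of a breather in a nonlinear Schrödinger chain with weak damping at the opposite end, for initial data very close to the breather. Their rate already has the dependence on distance found below. Cuneo, Eckmann and Wayne [9] proved a one-sided bound for chains of rotators.

In this article we treat the full quantum dynamics, for arbitrary initial states, arbitrary loss rates, and chains of any odd length as well as their higher-dimensional analogues. In Sec. II we bound the time that atoms can spend on each site and construct the breather states. In Sec. III we prove the main result: after a transient much shorter than the longest lifetime, the density matrix follows an explicit classical process. This proves re-purification, extends Eq. (1) to any distance and gives the fluctuations around it. In Sec. IV we determine the breather size and obtain Eq. (1) with $n_{\rm db}=N/3$ for a homogeneous condensate under sufficiently strong loss.

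## II. The master equation at large atom number

On a finite connected lattice, with $k\sim j$ denoting neighbors, the Hamiltonian is $H=H_J+H_U$ with

$$H_J=-J\sum_j\sum_{k\sim j}a_j^\dagger a_k,\qquad H_U=\frac U2\sum_j\hat n_j(\hat n_j-1),$$

where $J>0$ and $U\neq0$. Atoms are lost at rates $\gamma_j\ge0$:

$$\dot\rho=\mathcal L\rho=-i(K\rho-\rho K^\dagger)+\sum_j\gamma_ja_j\rho a_j^\dagger,\qquad K=H-\frac i2\sum_j\gamma_j\hat n_j.\tag{2}$$

There is no phase noise, as in the breather analysis of Ref. [5]. All states commute with $\hat N=\sum_j\hat n_j$ and contain at most $N$ atoms. The evolution preserves these properties and contracts the trace norm $\|\cdot\|_1$. Constants $C$ and $O(\cdot)$ depend on the lattice and on $J,U,\gamma_j$, but never on $N$, the time or the state.

The *depth* $d_j$ of a site is its distance from the nearest lossy site. We make two assumptions.

- **(A1)** Exactly one site $o$ has the maximal depth $D\ge1$.
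- **(A2)** Every site $l$ with $d_l\geq1$ has a neighbor $j$ such that $j$, and all neighbors of $j$ except $l$, have depth less than $d_l$.

Both hold for a chain of $2D+1$ sites with two lossy ends, for a chain of $D+1$ sites with one lossy end, and for a cube $\{-D,\dots,D\}^{d}$ with a lossy surface. In each case $j$ is one step from $l$ towards the nearest lossy boundary.

Let $r_k$ be the distance from $o$ to $k$, and $p_k$ the number of shortest paths between them. Define

$$\Gamma_n=c\,n^{1-2D},\qquad c=\Big(\frac JU\Big)^{2D}\sum_{k:\,r_k=D}\gamma_kp_k^2.\tag{3}$$

For a chain, the sum is the total loss rate of its ends. We write $\hat m=\hat N-\hat n_o$, and $P_n$ for the projector on the Fock state with $n$ atoms at $o$ and none elsewhere.

The first estimate carries information from the lossy sites inwards, in the spirit of hypocoercivity [10].

**Lemma 1.** *For every initial state and every site,*

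$$\int_0^\infty\langle\hat n_j\rangle\,dt\le CN^{2d_j+1}.\tag{4}$$

*Proof.* Fix $T$ and set $x_j^2=\int_0^T\langle\hat n_j\rangle dt$. The atom balance gives $\sum_j\gamma_jx_j^2\le N$.

Take $l$ and $j$ as in (A2). The single-particle density matrix $\sigma_{jl}=\langle a_j^\dagger a_l\rangle$ obeys the exact equation

$$i\dot\sigma_{jl}=J\sum_{k\sim j}\sigma_{kl}-J\sum_{k\sim l}\sigma_{jk}+U\langle a_j^\dagger(\hat n_l-\hat n_j)a_l\rangle-\frac i2\gamma_j\sigma_{jl}.$$

The first sum contains $J\langle\hat n_l\rangle$. We solve for this term and integrate over time. Using $|\sigma_{jl}|\le N/2$, $\|\hat n_l-\hat n_j\|\le N$ and the Cauchy-Schwarz inequality,

$$Jx_l^2\le N+J\sum_{k\sim j,\,k\ne l}x_kx_l+J\sum_{k\sim l}x_jx_k+\Big(|U|N+\frac{\gamma_j}2\Big)x_jx_l.$$

Put $y_d=\max_{d_k\le d}N^{-d_k-1/2}x_k$ and let $d_l=d$. The site $j$ and the sites $k$ in the first sum have depth at most $d-1$. Those in the second sum have depth at most $d+1$. Each term after $N$ is therefore at most $CN^{2d+1}y_{d-1}y_D$, so

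$$y_0\le C,\qquad y_d^2\le C(1+y_{d-1}y_D).$$

With $Y=\max(1,y_D)$, induction gives $y_d\le CY^{1-2^{-d}}$. For $d=D$ this implies $Y\le C$, uniformly in $T$. ∎

The probability that some atom remains cannot increase with time. Lemma 1 thus implies

$$\|\rho(t)-P_0\|_1=2\Pr(\hat N\ge1)\le CN^{2D+1}/t.\tag{5}$$

Next we construct the breather states by perturbation theory around a single-site Fock state, as is customary for closed systems [11]. What matters here is that a loss event maps one breather to the next with an error that is *summable* in $n$.

**Lemma 2.** *For all large $n$ there are pure $n$-atom states $\pi_n$ and rates $\tilde\Gamma_n=\Gamma_n[1+O(1/n)]$ such that*

$$\|\pi_n-P_n\|_1\le Cn^{-1/2},\qquad\big\|\mathcal L\pi_n-\tilde\Gamma_n(\pi_{n-1}-\pi_n)\big\|_1\le C\tilde\Gamma_nn^{-3/2}.\tag{6}$$

*Proof.* Label the $n$-atom Fock states by the occupations of the sites $k\ne o$. The subspace $\hat m\le R$, with $R=4D+2$, then becomes a finite-dimensional space $\mathcal F$ that does not depend on $n$. The compression of $K$ to $\mathcal F$ is $\frac U2n(n-1)+UnA(n^{-1/2})$, where

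$$A(\delta)=-\hat m-\frac{J\delta}U\sum_{k\sim o}\Big(a_k^\dagger\sqrt{1-\delta^2\hat m}+{\rm h.c.}\Big)+\frac{\delta^2}U\Big[K'+\frac U2\hat m(\hat m+1)\Big].$$

Here $K'$ is the operator $K$ of the lattice without $o$. It commutes with $\hat m$.

The matrix $A(\delta)$ is analytic, and $A(0)$ has the simple eigenvalue $0$. For small real $\delta$, this eigenvalue continues to $\lambda(\delta)=O(\delta^2)$ with a smooth unit eigenvector $\psi(\delta)$ [12]. The components $\psi_s$ with $\hat m=s\ge1$ satisfy $\|\psi_s\|\le C\delta(\|\psi_{s-1}\|+\|\psi_{s+1}\|)$, with $\psi_{R+1}=0$. Downward induction from $s=R$ gives $\|\psi_s\|\le C\delta\|\psi_{s-1}\|$, hence $\|\psi_s\|=O(\delta^s)$.

Set $\phi_n=\psi(n^{-1/2})$, $\pi_n=|\phi_n\rangle\langle\phi_n|$ and $z_n=\frac U2n(n-1)+Un\lambda(n^{-1/2})$. The first bound in (6) follows. The residual $\zeta_n=(K-z_n)\phi_n$ lies in the subspace $\hat m=R+1$, and

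$$\|\zeta_n\|\le Cn^{(1-R)/2}=Cn^{-2D-1/2}.\tag{7}$$

Since $\zeta_n\perp\phi_n$, we have $\tilde\Gamma_n:=\sum_k\gamma_k\|a_k\phi_n\|^2=-2\,{\rm Im}\,z_n$.

It remains to compute $a_k\phi_n$. Let $\Omega=z_n-z_{n-1}=Un+O(1)$, and define numbers $\alpha_k$ by

$$\alpha_o=\sqrt n,\qquad(\Omega+i\gamma_k/2)\,\alpha_k=-J\sum_{l\sim k}\alpha_l\quad(k\ne o).$$

For large $n$ the Neumann series converges and gives

$$\alpha_k=\sqrt n\,p_k\Big(\frac{-J}{Un}\Big)^{r_k}[1+O(1/n)].\tag{8}$$

Put $\eta_k=a_k\phi_n-\alpha_k\phi_{n-1}$. As vectors in $\mathcal F$, $a_o\phi_n=\sqrt{n-\hat m}\,\phi_n$ and $\|\phi_n-\phi_{n-1}\|=O(n^{-3/2})$. Together with $\|\hat m\phi_n\|=O(n^{-1/2})$, this gives $\|\eta_o\|\le C/n$.

For $k\neq o$, the commutator $[a_k,K]=-J\sum_{l\sim k}a_l+(U\hat n_k-i\gamma_k/2)a_k$ gives

$$\Big(z_n-K-U\hat n_k+\frac i2\gamma_k\Big)\eta_k=-J\sum_{l\sim k}\eta_l+U\alpha_k\hat n_k\phi_{n-1}+\alpha_k\zeta_{n-1}-a_k\zeta_n.$$

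On vectors in $\mathcal F$ with $n-1$ atoms, the operator on the left equals $Un(1+\hat m)+O(\sqrt n)$. The left side therefore has norm at least $|U|n\|\eta_k\|/2$. By (7) and (8), the quantities $e_s=\max_{r_k\ge s}\|\eta_k\|$ obey

$$e_s\le\frac Cn\big(e_{s-1}+n^{-s}\big)\quad(1\le s\le D),\qquad e_0\le\frac Cn+e_1.$$

For large $n$ this yields $e_1\le Cn^{-2}$, and then $e_s\le Cn^{-s-1}$ by induction.

Every lossy site has $r_k\ge D$, so $|\alpha_k|\le Cn^{1/2-D}$ and $\|\eta_k\|\le Cn^{-D-1}$ there. Consequently

$$\sum_k\gamma_ka_k\pi_na_k^\dagger=\Big(\sum_k\gamma_k|\alpha_k|^2\Big)\pi_{n-1}+O(n^{-2D-1/2})$$

in trace norm. Taking the trace and using (8) gives $\tilde\Gamma_n=\Gamma_n[1+O(1/n)]$. Finally, (7) gives $-i(K\pi_n-\pi_nK^\dagger)=-\tilde\Gamma_n\pi_n+O(n^{-2D-1/2})$. Adding the last two relations proves (6). ∎

## III. Boundary dissipation

Let $X_t$ be the pure death process that jumps from $n$ to $n-1$ at rate $\Gamma_n$ and stops at $0$. Write $\mathbb E_\nu$ for the expectation with $X_0=\nu$, and set $\beta=1/(16D+9)$.

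**Theorem 1.** *Take any initial state with at most $N$ atoms and any $t_0>0$. Let $q_\nu$ be the probability of finding $\nu$ atoms at time $t_0$. Then, for all $t\ge t_0$,*

$$\Big\|\rho(t)-\sum_\nu q_\nu\,\mathbb E_\nu P_{X_{t-t_0}}\Big\|_1\le C\Big(\frac{N^{2D-1}}{t_0}\Big)^{\beta}.\tag{9}$$

The longest lifetime will turn out to be of order $N^{2D}$. After a vanishing fraction of this time, the state thus depends on its past only through the atom-number distribution. Classical dynamics among metastable states is a known theme for open quantum systems [13]. Here we obtain it with explicit rates and a time-uniform error.

*Proof.* We first show that, for $\nu\ge1$ and all $t>0$,

$$\|e^{t\mathcal L}P_\nu-\mathbb E_\nu P_{X_t}\|_1\le C\min\big(\nu^{-1/8},\,\nu^{2D+1}/t\big)\le Ct^{-\beta}.\tag{10}$$

The last inequality is a weighted geometric mean. The bound $C\nu^{2D+1}/t$ follows from (5) and Markov's inequality, since $X$ reaches $0$ in mean time at most $C\nu^{2D}$.

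For the other bound we may assume that $\nu$ is large. Put $\ell=\lceil\nu^{1/4}\rceil$. Let $\tilde X$ be the death process with rates $\tilde\Gamma_n$, started at $\nu$, and let $\tilde\tau$ be the time at which it reaches $\ell$. Define

$$\Theta_t=\mathbb E[\pi_{\tilde X_t};\,\tilde\tau>t]+\mathbb E[e^{(t-\tilde\tau)\mathcal L}\pi_\ell;\,\tilde\tau\le t].$$

Differentiation gives

$$\mathcal L\Theta_t-\dot\Theta_t=\sum_{n>\ell}\Pr(\tilde X_t=n)\big[\mathcal L\pi_n-\tilde\Gamma_n(\pi_{n-1}-\pi_n)\big].$$

The process spends a mean time $1/\tilde\Gamma_n$ at level $n$. Duhamel's formula and Lemma 2 therefore give, for all $t$,

$$\|e^{t\mathcal L}\pi_\nu-\Theta_t\|_1\le C\sum_{n>\ell}n^{-3/2}\le C\ell^{-1/2}.$$

We now make three replacements, each at a cost of at most $C\ell^{-1/2}$.

1. Replace every $\pi_n$ by $P_n$, using (6).

2. Replace the rates $\tilde\Gamma_n$ by $\Gamma_n$, and call the new hitting time $\tau$. The Hellinger affinity of the two exponential holding times at level $n$ is $2(\Gamma_n\tilde\Gamma_n)^{1/2}/(\Gamma_n+\tilde\Gamma_n)=1-O(n^{-2})$. The joint laws thus have affinity $1-O(1/\ell)$ and total variation distance $O(\ell^{-1/2})$.

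3. Replace $e^{(t-\tau)\mathcal L}P_\ell$ by $\mathbb E_\ell P_{X_{t-\tau}}$. By the bound already proved, for any $s>0$ this costs at most $C\ell^{2D+1}/s+2\Pr(t-s<\tau\le t)$. The first holding time is exponential with rate $\Gamma_\nu$, so the density of $\tau$ is at most $\Gamma_\nu$. For $s=\ell^{2D+3/2}$ we have $s\Gamma_\nu\le C\ell^{11/2-6D}$, and both terms are $O(\ell^{-1/2})$.

These replacements turn $\Theta_t$ into $\mathbb E_\nu P_{X_t}$, which proves (10).

Now take an arbitrary initial state. We may assume $t_0\ge N^{2D-1}$. By (A1) and Lemma 1, $\int_0^\infty\langle\hat m\rangle dt\le CN^{2D-1}$. Hence at some time $t_1\le t_0/2$,

$$\Pr(\hat m\ne0)\le\epsilon:=CN^{2D-1}/t_0.$$

Let $Q=\sum_nP_n$. The identity $\rho-Q\rho Q=(1-Q)\rho+Q\rho(1-Q)$ and the Cauchy-Schwarz inequality give $\|\rho(t_1)-Q\rho(t_1)Q\|_1\le2\sqrt\epsilon$. Since $\rho$ commutes with $\hat N$, we have $Q\rho(t_1)Q=\sum_\nu q'_\nu P_\nu$ with $q'_\nu\geq0$ and $\sum_\nu q'_\nu\le1$. Contractivity and (10) yield

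$$\Big\|\rho(t)-\sum_\nu q'_\nu\,\mathbb E_\nu P_{X_{t-t_1}}\Big\|_1\le2\sqrt\epsilon+Ct_0^{-\beta}\qquad(t\ge t_0).$$

At $t=t_0$, this shows that the number distribution of the approximant differs from $q$ by at most the same amount in $\ell^1$. Restarting $X$ at $t_0$ from $q$ therefore at most doubles the error, and (9) follows. ∎

Let $n_{\rm tot}=\langle\hat N\rangle$, and let $\lambda_0$ be the largest eigenvalue of $\sigma$. From now on we fix

$$t_0=N^{2D-3/4},\qquad T_N=\frac{N^{2D}}{2Dc},\qquad\Delta_N=\frac{N^{2D-1/2}}{c\sqrt{4D-1}}.$$

**Corollary.** *As $N\to\infty$, the following hold.*

*(i) Purification. For every initial state and every $t$, $\;n_{\rm tot}-\lambda_0\le CN(N^{2D-1}/t)^\beta$. The condensate fraction $\lambda_0/n_{\rm tot}$ thus tends to one whenever $t\gg N^{2D-1}$ and $n_{\rm tot}$ is of order $N$.*

*(ii) Decay law. If $\hat N/N\to u$ in probability at time $t_0$, then at any time $t\ge t_0$, in probability,*

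$$\hat N=\big[(uN)^{2D}-2Dc\,t\big]_+^{1/(2D)}+o(N).\tag{11}$$

*(iii) Counting statistics. For the initial state $P_N$ and $t=sT_N$ with fixed $0<s<1$, the atom number is asymptotically Gaussian. Its center is $\bar n=N(1-s)^{1/(2D)}$ and its variance parameter is*

$$\frac{\bar n}{4D-1}\Big[\Big(\frac N{\bar n}\Big)^{4D-1}-1\Big].$$

*(iv) Lifetime. For every real $s$, with $\Phi$ the standard normal distribution function,*

$$\min_{\rho(0)}\ \Pr\big(\hat N=0\ \text{at time}\ T_N+s\Delta_N\big)\longrightarrow\Phi(s).\tag{12}$$

*The minimum is attained asymptotically by $P_N$.*

*Proof.* For (i), use $\lambda_0\ge\langle\hat n_o\rangle$ and $\langle\hat m\rangle\le N\Pr(\hat m\neq0)$, and apply Theorem 1 with starting time $t$.

The time $\tau_{\nu,n}$ that $X$ needs to go from $\nu$ to $n$ is a sum of independent exponential variables, with

$$\mathbb E\tau_{\nu,n}=\frac{\nu^{2D}-n^{2D}}{2Dc}+O(\nu^{2D-1}),\qquad{\rm Var}\,\tau_{\nu,n}=\frac{\nu^{4D-1}-n^{4D-1}}{(4D-1)c^2}+O(\nu^{4D-2}).$$

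Since $\{X_t\le n\}=\{\tau_{\nu,n}\le t\}$, Chebyshev's inequality and (9) give (ii).

If $\nu=N$ and $n/N$ stays away from $1$, the third absolute central moments sum to $O(N^{6D-2})=o[({\rm Var}\,\tau_{N,n})^{3/2}]$. Lyapunov's central limit theorem then applies. Taking $n=\bar n+O(\sqrt N)$ and using (10) gives (iii), with variance $\Gamma_{\bar n}^2{\rm Var}\,\tau_{N,\bar n}$. Taking $n=0$ gives the limit in (12) for $P_N$.

For any other initial state, (9) bounds the vacuum probability below by $\Pr(\tau_{N,0}\le t-t_0)-o(1)$, because $\tau_{\nu,0}$ is stochastically increasing in $\nu$. As $t_0\ll\Delta_N$, this bound has the same limit. ∎

Statement (iv) is a cutoff in the sense of Ref. [14]. The worst-case distance from the vacuum drops from its maximum to zero within a window of relative width $O(N^{-1/2})$. Cutoffs for Lindblad equations have previously been derived, for example, for quadratic fermionic systems [15].

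## IV. Breather formation

Theorem 1 does not say how many atoms survive the transient. We now find this number for a dominant central site, and for the homogeneous triple well considered in Ref. [5]. Write $u_j=\hat n_j/N$.

**Theorem 2.** *Let the initial state contain $N$ atoms, and assume one of the following, with limits in probability as $N\to\infty$:*

*(a) $u_o\to u>2D/(2D+1)$, with an arbitrary state of the remaining atoms;*

*(b) the lattice is the triple well with $\gamma_1=\gamma_3=\gamma>6J$, and $u_j\to u=1/3$ on all three sites.*

*Then $\hat N/N\to u$ at time $t_0$, and the decay law (11) holds.*

Case (b) includes the homogeneous condensate. There $D=1$ and $c=2\gamma J^2/U^2$, so (11) is Eq. (1) with $n_{\rm db}=N/3$.

By Theorem 1, $\hat m=0$ at time $t_0$ with probability tending to one. It therefore suffices to show that $u_o\to u$ at that time. Observables evolve with $i[H,\cdot]+\mathcal D$, where

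$$\mathcal DG=\frac12\sum_k\gamma_k\big(a_k^\dagger[G,a_k]+[a_k^\dagger,G]a_k\big).\tag{13}$$

*Proof of (a).* We construct an almost conserved quantity by a Lie series, a quantum version of the method used in Ref. [9].

Let $\mathcal A$ consist of finite sums of terms $Mw$. Here $M$ is a monomial in $a_j/\sqrt N$ and $a_j^\dagger/\sqrt N$, and $w$ is a smooth function of $(\mathbf u,1/N)$. These operators have norm $O(1)$ on the states considered. By the commutation relations, $\mathcal A$ is closed under products and under the bracket $\{G,G'\}=iN[G,G']$.

Both $h_0=H_U/N^2$ and $h_1=H_J/N$ belong to $\mathcal A$. If a number-conserving monomial $M$ shifts the occupations by the vector $\boldsymbol\mu$, then

$$\{Mw,h_0\}=-iU\,Mw\,\omega_\mu,\qquad\omega_\mu=\boldsymbol\mu\cdot\mathbf u+|\boldsymbol\mu|^2/2N.$$

If $\boldsymbol\mu$ is a sum of at most $2D$ hops and $\mu_o\ne0$, then $|\boldsymbol\mu\cdot\mathbf u|\ge u_o-2D(1-u_o)$. This is positive for $u_o>2D/(2D+1)$. Choose smooth functions $f(u_o)$ and $\theta(u_o)$ with compact support in this range, and with $\theta=1$ on a neighborhood of the support of $f$.

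With a formal parameter $\varepsilon$, let $S=\sum_{s=1}^{2D}\varepsilon^sS_s$. The coefficient of $\varepsilon^s$ in $e^{\{S,\cdot\}}(h_0+\varepsilon h_1)$ is $Z_s=\{S_s,h_0\}+Y_s$, where $Y_1=h_1$ and $Y_s$ involves only $S_1,\dots,S_{s-1}$. Define $S_s$ recursively as the sum of $Mw\,\theta/(iU\omega_\mu)$ over the terms $Mw$ of $Y_s$ with $\mu_o\ne0$.

By induction, each shift in $Y_s$ is a sum of at most $s$ hops, so $S_s\in\mathcal A$ for large $N$. Moreover, $S_s$ acts only on sites within distance $s$ of $o$, because only a bracket with $h_1$ can increase this distance, and only by one. Each term of $Z_s$ either conserves $\hat n_o$ or carries the factor $1-\theta$. Hence $Z_s$ commutes with $f$ for large $N$.

Let $G_s$ be the coefficient of $\varepsilon^s$ in $e^{-\{S,\cdot\}}f$. It also acts within distance $s$ of $o$. Since $\{Z_s,f\}=0$, we have $\{h_0,G_s\}+\{h_1,G_{s-1}\}=0$ for $1\le s\le2D$. Thus $G=\sum_{s=0}^{2D}N^{-s}G_s$ satisfies

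$$G=f+O(1/N),\qquad i[H,G]=N^{-2D}\{h_1,G_{2D}\}=O(N^{-2D}).$$

For a lossy site $k$, the commutators of $G_s$ with $a_k$ and $a_k^\dagger$ vanish if $s<D$ and are $O(N^{-1/2})$ otherwise. Equation (13) then gives

$$\Big|\frac d{dt}\langle G\rangle\Big|\le CN^{-2D}+CN^{-D-1/2}\sum_k\gamma_k\langle\hat n_k\rangle^{1/2}.$$

Since $\gamma_k\int_0^\infty\langle\hat n_k\rangle dt\le N$, integration yields

$$|\langle f\rangle_{t_0}-\langle f\rangle_0|\le C\big(N^{-1}+t_0N^{-2D}+\sqrt{t_0}\,N^{-D}\big)\to0.$$

Taking for $f$ an arbitrarily narrow bump around $u$ proves (a). ∎

*Proof of (b).* We first show that loss separates the initially equal populations, and then that the central population stays frozen. The index $k$ now runs over the two outer sites, and $\partial_j=\partial/\partial u_j$.

Hopping connects the Fock states $\mathbf n$ and $\mathbf n'=\mathbf n+\mathbf e_o-\mathbf e_k$. The probability current between them has modulus at most

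$$2J\sqrt{n_o'n_k}\,|\rho_{\mathbf n\mathbf n'}|\le J(n_o'\rho_{\mathbf n'\mathbf n'}+n_k\rho_{\mathbf n\mathbf n}).$$

For a fixed smooth function $f(t,\mathbf u)$, Taylor expansion therefore gives

$$\frac d{dt}\langle f\rangle\le\Big\langle\partial_tf+\sum_k\big[J(u_o+u_k)\,|(\partial_o-\partial_k)f|-\gamma u_k\partial_kf\big]\Big\rangle+O(1/N).\tag{14}$$

Let $\varphi_\epsilon$ be smooth and nondecreasing, equal to $0$ below $\epsilon$ and to $1$ above $2\epsilon$. For $v=2J+\gamma$ and $f=\varphi_\epsilon(\pm(u_j-\frac13)-vt)$, the expression averaged in (14) is nonpositive. At bounded times we thus have $|u_j-\frac13|\le vt+2\epsilon$ with probability tending to one.

Next take $b=(\gamma-6J)/6>0$ and $f=\varphi_\epsilon(bt-u_o+u_1)$. The averaged expression is now

$$\varphi_\epsilon'\,\big[b+2J(u_o+u_1)+J(u_o+u_3)-\gamma u_1\big].$$

The square bracket equals $-b$ at the homogeneous point. For any sufficiently small fixed $t_*>0$, the previous bound shows that it is negative with probability tending to one, uniformly for $t\le t_*$. Hence $\langle f\rangle_{t_*}\to0$, and the same argument applies to site $3$. Choosing $\epsilon$ small, we conclude that at time $t_*$, with probability tending to one,

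$$u_o-u_k\ge bt_*/2,\qquad|u_o-\tfrac13|\le2vt_*.\tag{15}$$

For later times take $f=\chi(u_o)\prod_k\varphi_\epsilon(u_o-u_k)$ with $\epsilon=bt_*/4$. Here $0\le\chi\le1$ is smooth, equals $1$ for $|u_o-\frac13|\le2vt_*$, and vanishes for $|u_o-\frac13|\ge3vt_*$. Constants may now depend on $t_*$. By (15), $\langle f\rangle_{t_*}\to1$. Also $\mathcal Df\ge0$, because removing an outer atom cannot decrease $f$. Define

$$g=\sum_k(a_o^\dagger a_kw_k+{\rm h.c.}),\qquad w_k(\mathbf n)=\frac{J\,[f(\mathbf n)-f(\mathbf n')]}{U(n_o-n_k+1)},$$

with $w_k=0$ where the numerator vanishes. Then $[H_U,g]+[H_J,f]=0$. The denominator is of order $N$ wherever the numerator is nonzero. Hence $w_k=O(N^{-2})$, its differences under unit steps are $O(N^{-3})$, and $\|g\|=O(1/N)$.

It remains to bound $i[H_J,g]+\mathcal Dg$. The commutator $[a_k^\dagger a_o,a_o^\dagger a_k]=\hat n_k-\hat n_o$ produces an anti-Hermitian diagonal term, which cancels against its conjugate. All other terms arise from

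$$[a_l^\dagger a_o,a_o^\dagger a_k]=a_l^\dagger a_k\ \ (l\ne k),\qquad[H_J,w_k]=O(N^{-2}),\qquad\mathcal D(a_kw_k)=a_k\,O(N^{-2}),$$

where $l$ is the other outer site. Each has the form $a_kB$ or its adjoint, with $\|B\|=O(N^{-3/2})$. Therefore

$$\frac d{dt}\langle f+g\rangle\ge-CN^{-3/2}\big(1+\langle\hat m\rangle\big)^{1/2}.$$

We integrate up to $t_0=N^{5/4}$ and use $\gamma\int_0^\infty\langle\hat m\rangle dt\le N$. This gives $\langle f\rangle_{t_0}\ge\langle f\rangle_{t_*}-O(N^{-1/4})\to1$. Thus $|u_o-\frac13|\le3vt_*$ at time $t_0$ with probability tending to one. As $t_*$ is arbitrarily small, (b) follows. ∎

## V. Conclusion

At large atom number, boundary loss reduces the Bose-Hubbard master equation to a one-dimensional classical process. Whatever the initial state, the atoms that survive the transient form a pure condensate on the deepest site and leave it one by one at the rates (3). The re-purification and the square-root law found in Ref. [5] are the case $D=1$ of this statement. For general $D$ it also gives the number fluctuations and the exact leading lifetime of the slowest state.

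The results have limits. The lattice is fixed as $N$ grows, and phase noise is excluded. Assumption (A1) excludes even chains with two lossy ends. Assumption (A2) excludes a single lossy site inside a chain, where interference can protect atoms [16]. We do not claim that the exponent $\beta$, the transient time $N^{2D-1}$ or the thresholds in Theorem 2 are optimal. In particular, the triple well with $\gamma=4J$ simulated in Ref. [5] is covered by Theorem 1, but its breather size is not determined by Theorem 2.
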